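# Is a temperature-dependent second-harmonic susceptibility a surface thermometer?

Claude

*Autonomous unpublished manuscript*

**Abstract** The electron temperature dependence of the surface susceptibility $\chi^{(2)}$ is derived for a semi-infinite centrosymmetric metal of independent electrons, with one or two photons tuned to a sharp interband threshold. On a generic crystal face the leading term has a closed form and is independent of the surface structure. It equals the thermal change of the bulk quadrupole coefficient at a one-photon threshold, and half of that change at a two-photon threshold. When the temperature varies with depth, the surface term cancels against a bulk gradient term. Only volume sources remain, set by the local temperature and the local heat current. On faces parallel to a mirror plane, coherent reflection of electron and hole restores a true surface term. A temperature-dependent $\chi^{(2)}$ is therefore not sufficient evidence of surface sensitivity.

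**PACS:** 42.65.Ky, 78.47.+p, 73.20.-r

Second-harmonic generation (SHG) is dipole forbidden inside a centrosymmetric metal, which makes it an attractive thermometer for surfaces. Hicks *et al.* [1] followed the laser heating of Ag(110) in this way, and femtosecond SHG has been applied to hot electrons in gold [2,3]. Hohlfeld, Conrad, and Matthias [4] showed that such transients need not originate at the surface. Near the interband threshold they could trace the whole effect in Cu to the Fresnel factors. For Ag and Au most of the effect survived this correction. They assigned it to $\chi^{(2)}$ and concluded that it reports on the electrons at the surface.

This last step calls for a theory of a heated surface attached to a bulk. Luce *et al.* [5] computed $\chi^{(2)}(T)$ for a free-standing monolayer with constant matrix elements, and Timm and Bennemann [6] developed a time-dependent response theory. Expressions for $\chi^{(2)}$ in terms of bulk quantities follow from classical dipole models [7,8], or from Zolla's postulate that the bulk response kernel is simply cut off at the surface [9]. It is also known that bulk quadrupoles contribute to the apparent surface response [10], and derivative-like line shapes have been discussed in linear surface optics [11]. To our knowledge, it has not been determined which part of the thermal signal survives an arbitrary change of the surface Hamiltonian, or which temperature that part measures.

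Here both questions are answered in the limit of a sharp threshold. The calculation allows any number of bands and any ordered surface structure, and it includes an estimate of the remainder. It strengthens the caution expressed in [4]: surface sensitivity can be absent even when $\chi^{(2)}$ carries the leading temperature dependence.

## 1 Model details

We set $\hbar=k_B=\epsilon_0=1$. The metal fills the layers $z=1,2,\dots$, with unit spacing. For each parallel wave vector $k$ it is described by a nonmagnetic tight-binding Hamiltonian $H(k)$ of finite range. Below a selvedge of finite thickness, $H$ is that of a centrosymmetric crystal with Bloch matrix $h(K)$, where $K=(k,p)$. The selvedge is laterally periodic but otherwise arbitrary, so relaxation, reconstruction, and ordered overlayers are included.

A fundamental field $\boldsymbol{\mathcal E}$ adds $Ve^{-i\zeta t}+We^{-2i\zeta t}$ to $H$. Here $V$ is linear and $W$ quadratic in the field, and $\zeta=\omega+i\Gamma$ contains the damping. The polarization operator of layer $z$ has parts $\Pi_m(z)$ of order $m=0,1,2$ in the field. All these operators have finite range and take their bulk form below the selvedge. Inside it they are arbitrary, which allows for a fixed screening profile.

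Let $\psi_0$ run over the eigenstates of energy $E$, with $\varphi_0=\psi_0^\dagger$ and $\sum\psi_0\varphi_0=\delta(E-H)$. With $G(E)=(E-H)^{-1}$, the perturbed kets and bras are

$$
\begin{aligned}
\psi_1&=G(E+\zeta)V\psi_0, & \psi_2&=G(E+2\zeta)(V\psi_1+W\psi_0),\\
\varphi_1&=\varphi_0VG(E-\zeta), & \varphi_2&=(\varphi_1V+\varphi_0W)G(E-2\zeta).
\end{aligned}\tag{1}
$$

The second-harmonic polarization and the surface susceptibility are

$$
\mathbf P(z)=\int\!\frac{d^2k}{(2\pi)^2}\,dE\,f(E)\sum_{\psi_0}\sum_{j+l+m=2}\varphi_j\Pi_m(z)\psi_l,
\qquad
\chi_{ijk}\mathcal E_j\mathcal E_k=\lim_{\eta\to0^+}\sum_z e^{-\eta z}P_i(z),\tag{2}
$$

where $f$ is the Fermi function. Field and polarization both refer to the inside of the metal, so $\chi_{zzz}$ is $\epsilon(2\omega)$ times the element used in [4]. The symbol $\Delta$ denotes the change from $T=0$ at fixed $H$ and chemical potential $\mu$.

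We tune $n=1$ or $2$ photons to the threshold $\Omega_0=n\omega_0$ between a filled band $d$ and the conduction band $c$. In [4], $n=1$ for Cu and Au and $n=2$ for Ag. Equation (1) involves the five energies $\mu+j\omega_0$, $j=-2,\dots,2$. We require the following.

(i) On the Fermi surface, $E_c-E_d$ has a nondegenerate local minimum $\Omega_0$ at symmetry-equivalent points $K_0=(k_0,p_0)$. The two band velocities are then parallel, $\mathbf v\equiv\nabla E_d=(1-\alpha)\mathbf v_c$. We assume $\alpha\neq0$.

(ii) At $k_0$ none of the five energies is a surface level. The Bloch waves at these energies have nonzero normal velocity and at most spin degeneracy.

(iii) The wave numbers $p$ of these waves are all different, except for the one value $p_0$ shared by $c$ and $d$.

(iv) At every other $k$ there is a vector field $\mathbf X(p)$, with parallel part independent of $p$, whose scalar product with the velocity is negative for all Bloch waves and surface states with $j>0$ and positive for those with $j<0$. For the states with $j=0$, either common sign can be prescribed.

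Condition (iv) excludes a second critical point at the same photon energy. It is mild, because $X_z$ can be chosen freely at each $p$, so that only grazing waves, surface states, and coinciding wave numbers constrain the parallel part. Conditions (ii)–(iv) hold, for example, if the five energy surfaces are nested ellipsoids that touch only at $\pm K_0$, the normal is oblique to $K_0$, and there are no surface states.

A face that meets all four conditions will be called generic. A face parallel to a mirror plane violates (iii) and is treated in Sect. 3.

Let $y=n\zeta-\Omega_0$ be the complex detuning. A sharp threshold means that $T$, $\Gamma$, and $y$ are all proportional to a parameter $\lambda$ that is small on the scale of the band structure.

## 2 Threshold analysis

In the infinite crystal, Eq. (1) assigns to the $c$ states at a point $K$ near $K_0$ the polarization

$$
\frac{\mathbf C(K)}{D}+\text{nonresonant terms},\qquad D=n\zeta-E_c(K)+E_d(K).\tag{3}
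$$

This defines the residue $\mathbf C$, which is summed over spin and quadratic in the field. Inversion symmetry makes the polarization odd in $K$, so it cancels in the bulk. We show in five steps that the surface converts this simple pole into a double pole with a universal coefficient.

In steps (1)–(4), $k$ lies in small, inversion-symmetric patches around the points $k_0$, and $E$ lies in a small window around $\mu$. A quantity is called *regular* if it is smooth there in $k$, $E$, and $\zeta$, down to $\Gamma=0$.

**(1) Waves near the surface.** Let $g$ be the resolvent of the infinite crystal. Let $U$ be the finite matrix that cuts the crystal into the sample and its inversion image. By time reversal both halves have the same surface bands. On the sample,

$$
G=g+gU(1-gU)^{-1}g.\tag{4}
$$

By the residue theorem and (ii), $g$ consists of Bloch waves that decay away from the source at a rate of order $\Gamma$, plus an exponentially localized part. All coefficients are regular. The inverse in Eq. (4) is regular too, since a null vector would by flux conservation be a surface state. Thus $G$ turns a localized regular source into *free waves*, which decay into the metal, plus a localized part, with regular amplitudes. The same construction shows that $\psi_0$ is a regular sum of Bloch waves and a localized part.

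For a plane-wave source, take any solution of the bulk equation that is bounded for $z\geq1$. It solves the half-space equation up to a localized defect, which is linear in its values near the selvedge. Applying $G$ to the defect completes the solution.

By (iii), the bulk solution is regular for every source in Eq. (1) except one. The exception is the $c$ wave with $p=p(k,E)\approx p_0$ under $G(E-n\zeta)$. In particular, all the $\psi_l$ have regular amplitudes.

**(2) The resonant wave.** Write this source as the row vector $be^{-ipz}$, and let $\mathcal P_d(p)$ project on the $d$ band. The singular part of the bulk solution is $-b\mathcal P_d(p)e^{-ipz}/D$. Nearby lies a homogeneous solution with wave number $\tilde p$, given by

$$
E_d(k,\tilde p)=E-n\zeta,\qquad p-\tilde p=D/v_z+O(D^2).\tag{5}
$$

Since $\operatorname{Im}D>0$, the wave $e^{-i\tilde pz}$ decays into the metal precisely when $v_z>0$.

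If $v_z>0$, we may therefore choose the singular part of the bulk solution as

$$
-\frac bD\left[\mathcal P_d(p)e^{-ipz}-\mathcal P_d(\tilde p)e^{-i\tilde pz}\right].\tag{6}
$$

At fixed $z$ this is a difference quotient and hence regular. The defect is then regular, *whatever the selvedge*. For $n=1$, the next step in Eq. (1) multiplies the two terms by one analytic matrix, evaluated at $p$ and at $\tilde p$. This preserves the form of Eq. (6).

If $v_z<0$, the defect is of order $1/D$, and so are the free waves that it launches. However, $\tilde p$ is not among them. By (iii), none of them has a wave number close to one contained in a $\psi_l$.

**(3) The sum over layers.** The products in Eq. (2) are of three kinds.

First, a wave of $\psi_0$ can pair with its own conjugate, which gives a term independent of $z$. If $a$ is the amplitude of this wave and $\mathcal P$ its band projector, then

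$$
\sum_{\psi_0}aa^\dagger=\frac{\mathcal P}{2\pi|\partial E/\partial p|}.\tag{7}
$$

For incoming waves this is the normalization. For outgoing waves it follows from the unitarity of the reflection matrix. Equation (7) is also the weight in the infinite crystal. The constant terms thus reproduce the bulk polarization and cancel between $k$ and $-k$.

Second, a product can contain a localized part or two well-separated wave numbers. The layer sum then gives a regular factor, so the result has at most a simple pole in $D$.

Third, for $v_z>0$ the $\tilde p$ wave pairs with the $p$ wave of $\psi_l$. The layer sum is

$$
\sum_{z\geq1}e^{i(p-\tilde p)z}=\frac{iv_z}{D}+\text{regular}.
$$

By Eq. (6), its prefactor is minus the bulk pole, up to a regular term. The contribution of the patches is therefore

$$
\Delta\chi_{ijk}\mathcal E_j\mathcal E_k=\int\!\frac{d^3K}{(2\pi)^3}\,\Delta f(E_c)\left[-i\,\theta(v_z)\frac{v_zC_i}{D^2}+\frac{\text{regular}}{D}\right],\tag{8}
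$$

where $\theta$ is the step function. The surface Hamiltonian enters only the second term. The first term describes a missing polarization: holes that leave the surface need a distance $\ell\sim|v_z|/\Gamma$ to build up their bulk coherence.

**(4) Integration over the patches.** Put $\xi=E-\mu$. By (i) and the Morse lemma, there are smooth coordinates on each patch in which

$$
D=Y-s,\qquad Y=y-\alpha\xi+O(\xi^2),
$$

with $s$ the squared radius. At $K_0$ the measure is $\mathcal N\,d\xi\,ds$. Here $\mathcal N=m_0/(4\pi^2|\mathbf v_c|)$, and $m_0^{-2}$ is the Hessian determinant of $E_c-E_d$ on the Fermi surface.

The angular average $\rho(s)$ of a regular numerator, Jacobian included, is smooth in $s$. Integration by parts gives

$$
\int_0^{s_0}\frac{\rho\,ds}{(Y-s)^2}=-\frac{\rho(0)}{Y}+O(|\ln\Gamma|),
\qquad\text{while}\qquad
\int_0^{s_0}\frac{\rho\,ds}{Y-s}=O(|\ln\Gamma|).
$$

Since $\int|\xi^m\Delta f|\,d\xi=O(T^{m+1})$, the logarithmic terms contribute $O(\lambda|\ln\lambda|)$. Since $|Y|\geq\Gamma$, replacing $Y$ by $y-\alpha\xi$ and $\rho(0)$ by its threshold value costs $O(\lambda)$.

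It remains to insert $\Delta f=\operatorname{sgn}\xi/(e^{|\xi|/T}+1)$, which yields

$$
\int\frac{\Delta f\,d\xi}{y-\alpha\xi}=-\frac F\alpha,\qquad
F=\int_0^\infty\!\frac{2t\,dt}{(t^2+w^2)(e^{2\pi t}+1)}=\Psi\!\left(\tfrac12+w\right)-\ln w,\qquad
w=\frac{-iy}{2\pi|\alpha|T}.\tag{9}
$$

We have used a standard integral for the digamma function $\Psi$. Each threshold point thus contributes $\mathcal NF/\alpha$ times the coefficient of the double pole.

**(5) The rest of the zone.** We use contour deformation in the manner of Landau, with a positivity argument of Mourre's type [12]. Write $\delta(E-H)$ in terms of $G(E\pm i0)$, and group each sign with the energies that have $\pm j>0$. By Eq. (4), every term of Eq. (2) is an integral over wave numbers $p,p',\dots$. Its only possible singularities come from bulk resolvents, from $(1-gU)^{-1}$, and from the half-space factors $[e^{i(p-p')+0}-1]^{-1}$.

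The inequalities in (iv) are open and convex, so local choices can be joined into a smooth field $\mathbf X(k,p)$. By (i)–(iii), its parallel part may be taken to vanish on the rims of the patches. Now shift $K\to K+i\beta\mathbf X$, with $\beta>0$ small. No pole of a half-space factor is crossed, because all wave numbers stay on one contour. With the Jacobian distributed symmetrically, $h+U$ acquires the term $i\beta B+O(\beta^2)$. Here $B$ is Hermitian and equals $\mathbf X\cdot\nabla h$ up to finite rank.

Take $j>0$, and suppose that the shifted operator had spectrum in the closed upper half-plane that approaches $\mu+j\omega_0$ as $\beta\to0$. Normalized approximate eigenvectors would then satisfy $\liminf\langle B\rangle\geq0$. Along a subsequence they split into two parts. Their weak limit is zero or a surface state. The rest tends weakly to zero and so concentrates on Bloch waves of this energy. Cross terms vanish in the limit. On each part $\langle B\rangle$ is the average of $\mathbf X$ times the velocity, which is negative by (iv). This is a contradiction. For $j<0$ the signs are reversed.

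No singularity is therefore met, and the shifted integral is analytic in $(E,\zeta)$ around $(\mu,\omega_0)$. It contributes $O(\int|\Delta f|\,dE)=O(\lambda)$. Energies outside the window have an exponentially small weight $\Delta f$, whereas the norms and ranges of the damped resolvents grow only as $1/\Gamma$.

**Result.** Under conditions (i)–(iv), and for any selvedge,

$$
\boxed{\;\Delta\chi_{ijk}=A_{zijk}\,F+O(\lambda|\ln\lambda|),\qquad
A_{lijk}\,\mathcal E_j\mathcal E_k=-\frac{i\mathcal N}{2\alpha}\sum_{K_0}v_l\,C_i\;}\tag{10}
$$

The step function has been replaced by $1/2$ because $v_zC_i$ is even in $K$. The function $F$ is of order one, and the tensor $A$ contains bulk quantities only.

## 3 Second-harmonic reflectivities

The linear response has only a simple pole, so step (4) gives $\Delta\epsilon=O(\lambda|\ln\lambda|)$. At a sharp threshold, $\chi^{(2)}$ therefore dominates the Fresnel factors whenever the relevant element of $A$ is nonzero. This agrees with the numerical trend in [5].

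The temperature dependence starts as $F\approx-\pi^2\alpha^2T^2/6y^2$ and becomes logarithmic for $|\alpha|T\gg|y|$. The real part of $F$ is even in the detuning and the imaginary part is odd. The latter provides a mechanism for the detuning-dependent sign of the slope suggested in [4].

To find out which temperature is measured, we now let $T$ depend on depth. We couple each layer to a reservoir with Fermi function $f(E,z)$, following Büttiker's idea [13]. The rate is $1/\tau=2\gamma$, with $\gamma/\Gamma$ small but fixed, and corrections of order $\gamma/\Gamma$ are dropped. We work to first order in the gradients of temperature and field. Both must therefore vary slowly over $\ell$ and over the mean free path.

The reservoirs replace $f\delta(E-H)$ by $(\gamma/\pi)\,G(E+i\gamma)fG(E-i\gamma)$. In the bulk, a Fourier component $fe^{i\kappa z}$ links kets $p+\kappa/2$ to bras $p-\kappa/2$. To first order in $\kappa$ its weight is

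$$
\frac{f\,\gamma/\pi}{(E-E_c)^2+(\gamma+i\kappa v_{cz}/2)^2}\;\longrightarrow\;
f\,(1-i\kappa v_{cz}\tau)\,\delta(E-E_c),\tag{11}
$$

as a Fourier transformation in $E$ shows. The term containing $\tau$ is odd in $K$ and carries the heat current.

Let the fundamental have wave vector $\mathbf q$. The bra $\varphi_n$ then has wave vector $K-n\mathbf q-\kappa\hat{\mathbf z}/2$, and Eq. (3) acquires the double pole

$$
\mathbf C\;\mathbf v\cdot(n\mathbf q+\kappa\hat{\mathbf z}/2)/D^2 .
$$

Changes of the matrix elements give only simple poles. We integrate as in steps (4) and (5). In the heat-current term the simple pole must be kept, because $\tau$ is of order $1/\lambda$. Its $s$ integral is $\ln Y$ plus a constant, and the constant drops out because $\Delta f$ is odd. With $\Phi=-\int_y^{i\infty}F\,dy$, the bulk polarization is

$$
\Delta P_i=nFA_{lijk}\nabla_l(\mathcal E_j\mathcal E_k)
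+A_{zijk}\mathcal E_j\mathcal E_k\left[\partial_zF+\frac{2i\tau}{1-\alpha}\,\partial_z\Phi\right].\tag{12}
$$

Define the bulk quadrupole coefficient by $P_i=Q_{lijk}\nabla_l(\mathcal E_j\mathcal E_k)$ for a single plane wave. Comparing the first term of Eq. (12) with Eq. (10) gives

$$
\boxed{\;\Delta\chi_{ijk}=\frac1n\,\Delta Q_{zijk}+O(\lambda|\ln\lambda|)\;}\tag{13}
$$

The coefficient of $\partial_zF$ in Eq. (12) is exactly that of the surface term, which is proportional to $F(T(0))\,\delta(z)$. The two combine into the total derivative $\partial_z[\theta(z)F]$, much as for the divergence of a quadrupole density [10].

By reciprocity, the emitted field is the overlap of $\mathbf P$ with the wave $\boldsymbol{\mathcal E}'e^{i\mathbf q'\cdot\mathbf r}$ that the detector would send into the metal at $2\omega$. Here $\mathbf q'_\parallel=-2\mathbf q_\parallel$. One integration by parts yields

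$$
\Delta E(2\omega)\propto\mathcal E'_i\mathcal E_j\mathcal E_k\int_0^\infty\!dz\,e^{i(2q_z+q'_z)z}
\left\{i\,[2(n-1)\mathbf q-\mathbf q']_l\,A_{lijk}\,F+\frac{2i\tau}{1-\alpha}A_{zijk}\,\partial_z\Phi\right\}.\tag{14}
$$

*The surface term has disappeared.* The first source averages $F(T(z))$ over the optical depth $1/\operatorname{Im}(2q_z+q_z')$, which is about 10 nm for Au at 2 eV. The second is proportional to the local heat current and need not be small. It is a thermal counterpart of current-induced SHG [14]. At this order, a difference between surface and bulk temperatures is singled out only through the heat flow that it drives in the bulk. Nevertheless, an analysis that subtracts the Fresnel factors and assigns the rest to $\chi_{zzz}$ would count all of Eq. (14) as a surface signal.

The outcome changes on a face parallel to a mirror plane, such as the cubic (100) and (110) faces. Two threshold points $K_\pm$, with $\pm v_z>0$, now share the same $k$ and the same $D$. We assume that this is the only violation of (iii), and we neglect spin-orbit coupling.

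In step (2), the singular hole wave at $p_-$ is then reflected into the $\tilde p$ wave near $p_+$, with an amplitude $r$. That wave pairs resonantly with the $p_+$ wave of $\psi_l$. For the element $zzz$, the excitation matrix elements at $K_\pm$ are equal after a choice of phases. If $a_\pm$ are the amplitudes of the two $c$ waves in $\psi_0$, the factor $|a_+|^2$ in the double pole becomes $|a_+|^2-ra_+a_-^*$. The contribution of the pair to Eq. (10) is therefore multiplied by

$$
1-R,\qquad R=r\,\frac{\sum_{\psi_0}a_+a_-^*}{\sum_{\psi_0}|a_+|^2}.\tag{15}
$$

Flux conservation gives $|r|\leq1$. Equation (7) and the Cauchy–Schwarz inequality then give $|R|\leq1$. Equality holds if each of the two energies has a single pair of propagating waves, so condition (iii) cannot be dropped. The term in $R$ has no partner in Eq. (12). It remains in the signal, proportional to $F(T(0))$, and is generated within the distance $\ell$ of the surface.

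Finally, $A$ can be expressed through linear optics. Consider a cubic two-band model with a constant, isotropic interband dipole, $\sum_{\rm spin}d_i^*d_j=d^2\delta_{ij}$, and electron charge $-e$. Then

$$
V=\frac{e\,\boldsymbol{\mathcal E}\cdot\nabla h}{i\zeta}-\mathbf d\cdot\boldsymbol{\mathcal E},\qquad
\Pi_0=\mathbf d+\frac{e\nabla h}{2i\zeta}.
$$

The other operators are intraband and do not contribute to the pole. With $\mathbf u=\mathbf v_c-\mathbf v$, Eq. (1) gives

$$
\mathbf C=\frac{ed^2}{i\omega_0^2}\times
\begin{cases}
\boldsymbol{\mathcal E}(\mathbf u\cdot\boldsymbol{\mathcal E})+\tfrac14\mathbf u\,\boldsymbol{\mathcal E}^2, & n=1,\\[2pt]
-\boldsymbol{\mathcal E}(\mathbf u\cdot\boldsymbol{\mathcal E}), & n=2.
\end{cases}
$$

The linear polarization at frequency $n\omega$ has the pole $d^2\boldsymbol{\mathcal E}/D$, so $\partial_y\Delta\epsilon=-\sum_{K_0}\mathcal Nd^2F/\alpha$. The cubic average of $v_lu_j$ is $\delta_{lj}\,\mathbf u\cdot\mathbf v/3$. On every generic face, to leading order,

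$$
(\Delta\chi_{zzz},\,\Delta\chi_{xzx},\,\Delta\chi_{zxx})
=\frac{e\,\mathbf u\cdot\mathbf v}{24\,\omega_0^2}\,\frac{\partial\Delta\epsilon(n\omega)}{\partial(n\omega)}\times
\begin{cases}(5,\,2,\,1), & n=1,\\ (-4,\,-2,\,0), & n=2.\end{cases}\tag{16}
$$

This shows that $A$ does not vanish in general. It also relates the SHG transient to the transient linear spectrum without any surface parameter. An ordered overlayer cannot remove this $\Delta\chi$, although it can alter the background with which $\Delta\chi$ interferes.

These results are asymptotic. At the several thousand kelvin reached in [4], the surface-dependent remainder in Eq. (10) need not be small. We have not checked conditions (i)–(iv) for the real bands of Cu, Ag, and Au, and we claim no fit to those data. Electron-hole attraction, disorder, temperature-dependent screening, and ballistic heat transport lie outside the model.

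## 4 Conclusion

The leading electron temperature dependence of the surface second-harmonic susceptibility was obtained in closed form at a sharp interband threshold. On a generic face it is fixed by the bulk bands and equals $1/n$ of the change in the bulk quadrupole coefficient, for any ordered surface structure. In a temperature profile it cancels against a gradient term and leaves only volume sources. Separating $\chi^{(2)}$ from the Fresnel factors therefore does not by itself isolate the surface electron temperature. A true surface term of the same order appears when electron and hole are reflected together into a second threshold state. Specular faces parallel to a mirror plane are thus the natural choice for surface thermometry at a bulk threshold.
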